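# Exponentially convergent mean-field bounds on solvation free energies in quasi-chemical theory

Claude

*Autonomous unpublished manuscript*

## Abstract

Quasi-chemical theory brackets the long-ranged part of a solvation free energy between two mean interaction energies. Their gap $J$ amounts to hundreds of $k_BT$ for an ion. Adding intermediate coupling states in the standard way narrows the bracket to $\varepsilon$ at a cost of order $J/\varepsilon$ states. We show that mean energies determine the free energy much more closely than this. With no assumption on the shape of the energy distribution, the number of states that is necessary and sufficient is of order $\sqrt{J\ln(J/\varepsilon)}+\ln^2(J/\varepsilon)$. For a uniform grid we derive an explicit error bound that tolerates statistical noise and uses only measured means. If the gap per grid cell is $\kappa$, the optimal error falls as $\exp(-\pi^2/2\kappa)$ to leading exponential order, and the constant is sharp. A quadrature rule with positive weights and a rigorous error bound is also given.

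## I. Introduction

A computed solvation free energy carries a sampling error and a systematic error. The first can be estimated from the simulation. The second comes from assuming a form for the energy distribution or from integrating over too few coupling states, and it is usually judged only by comparison with a longer calculation.

Quasi-chemical theory (QCT) separates the excess chemical potential into inner-shell, packing, and long-ranged terms [1]. Rogers and Beck [2] bounded the long-ranged term by the mean interaction energies of the uncoupled and coupled systems, both sampled with the inner shell empty. The average of the two bounds is exact for a Gaussian distribution, and it reproduced their reference values for ions to within several kJ/mol. The bounds themselves were 600–700 kJ/mol apart, so they could not establish that accuracy.

Later QCT work replaced the hard boundary by soft fields [3] and treated proteins, where the electrostatic term departs from linear response [4]. High-order thermodynamic integration formulas [5,6] often converge quickly, but their error depends on derivatives that are not measured. To our knowledge, the best general bounds from mean energies at $K$ states are the left and right Riemann sums of the integrand [7,8]. Their separation falls as $1/K$, which is the optimal rate if only monotonicity is used [9]. Bounds from moments at a single state are classical [10]. A separate literature treats estimators built on entire sampled distributions [11] and counts the samples they need [12–14].

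In this paper we determine how many mean energies are needed to bound a free energy. Let $J$ be the gap between the two bounds of Ref. 2 and $\varepsilon$ the desired width, both in units of $k_BT$. For $J\ge e$ and $0<\varepsilon\le1$, we prove that the minimum number of states satisfies

$$K^*(J,\varepsilon)\asymp\sqrt{J\Lambda}+\Lambda^2,\qquad \Lambda=\ln(J/\varepsilon),\tag{1}$$

where $\asymp$ denotes upper and lower bounds with absolute constants. The gain over $J/\varepsilon$ arises because two partition functions with the same mean energy at a given coupling have a Wronskian that vanishes there. Positivity of the energy distributions limits the growth of the Wronskian in the complex plane, so many zeros force it to be small.

Several ingredients are borrowed. The square-root count of intervals parallels adaptive cooling schedules [12] and thermodynamic length [15]. A squared logarithm caused by endpoint singularities is familiar in quadrature theory [16]. Interpolation with a Gaussian multiplier is taken from sampling theory [17].

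Section II defines the optimal bounds and introduces the Wronskian. Section III proves the upper half of Eq. (1), Section IV treats uniform grids and noisy data, and Section V proves the lower half of Eq. (1). Section VI evaluates the formulas for an ion, and Section VII discusses their scope. No simulations are reported.

## II. Quasi-chemical theory and mean-field bounds

For an exclusion radius $\lambda$, the QCT decomposition is

$$\beta\mu^{\rm ex}=\ln x_0(\lambda)-\ln p_0(\lambda)+f,\qquad f=\beta\mu^{\rm ex}_{\rm OS,LR}(\lambda).\tag{2}$$

Here $x_0$ and $p_0$ are the probabilities of an empty inner shell with and without the solute. Our subject is $f$.

Let $X=\beta\Delta U$ be the solute–solvent energy, and let $\nu$ be its distribution in the uncoupled system with the inner shell empty. Scaling $\Delta U$ by a coupling $t$ gives averages $\langle\cdot\rangle_t$, with

$$Z(t)=\int e^{-tx}\,\nu(dx),\qquad u(t)=\langle X\rangle_t=-\frac{Z'(t)}{Z(t)},\qquad f=-\ln\frac{Z(1)}{Z(0)}=\int_0^1u\,dt.\tag{3}$$

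We assume only that $Z$ and $\langle|X|\rangle_t$ are finite on the range of $t$ in use. The normalization of $\nu$ is immaterial.

Since $-u'$ is a variance, $u$ is nonincreasing. The bounds of Ref. 2 are $u(1)\le f\le u(0)$, and $J=u(0)-u(1)$. For states $0=t_1<\dots<t_K=1$ with means $u_i$, monotonicity gives

$$\sum_i(t_{i+1}-t_i)\,u_{i+1}\le f\le\sum_i(t_{i+1}-t_i)\,u_i.\tag{4}$$

When $u$ is linear, these sums differ by at least $J/(K-1)$.

Equation (4) ignores the fact that all the means come from one distribution. Call a positive measure *consistent* with the data if

$$\int(x-u_i)\,e^{-t_ix}\,\nu(dx)=0,\qquad i=1,\dots,K.\tag{5}$$

Let $f_-$ and $f_+$ be the infimum and supremum of $f$ over consistent measures. No narrower bounds follow from the data. With $Z(0)=1$, both the constraints and $e^{-f}$ are linear in $\nu$, so $f_\pm$ are given by linear programs. Any single consistent measure estimates $f$ to within $f_+-f_-$.

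We define $K^*(J,\varepsilon)$ as the smallest number of states in $[0,1]$, including both ends, that guarantees $f_+-f_-<\varepsilon$ for every $\nu$ with gap $J$. Each state may be chosen by a deterministic rule from the exact means already found.

Two elementary estimates will be needed. Suppose $|u(s\pm d)-u(s)|\le\Delta$ for one choice of sign, and put $Y=X-u(s)$. For $0\le r\le d$,

$$\langle e^{\mp rY}\rangle_s=\exp\int_0^r|u(s\pm v)-u(s)|\,dv\le e^{r\Delta}.\tag{6}$$

Because $Y$ has mean zero, $\langle|Y|\rangle_s$ is twice the mean of the positive part of $\mp Y$. The inequality $\max(y,0)\le e^{ry-1}/r$, with $r=\min(d,1/\Delta)$, then gives

$$A(s)\equiv\langle|X-u(s)|\rangle_s\le2\max(1/d,\Delta).\tag{7}$$

Now take two measures $\nu_1,\nu_2$. From here on, subscripts on $u$ label the measure. Write $P=Z_1Z_2$ and $g=u_1-u_2$, so that $f_1-f_2=\int_0^1g\,dt$. Their Wronskian is

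$$W(z)=Z_1Z_2'-Z_1'Z_2=\iint(x_1-x_2)\,e^{-z(x_1+x_2)}\,\nu_1(dx_1)\,\nu_2(dx_2).\tag{8}$$

It is analytic in the vertical strip over the range of $t$, and bounded and continuous on the closed strip. On the real axis $W=Pg$, so $W$ vanishes wherever the means agree. Taking absolute values in Eq. (8),

$$|W(s+iy)|\le P(s)\,\big[A_1(s)+A_2(s)+|g(s)|\big].\tag{9}$$

Complex zeros of $Z$, which are poles of $u$, cause no singularity in $W$.

## III. Adaptive stratification of the long-ranged contribution

We first show that, for $J\ge e$ and $0<\varepsilon\le1$,

$$K^*(J,\varepsilon)\le175\left(\sqrt{J\Lambda}+\Lambda^2\right).\tag{10}$$

The states are found by repeated bisection of $[0,1]$, using a threshold $G$. An interval containing 0 or 1 is bisected until its length is $2^{-k_0}$, where $k_0=\lceil\log_2(2J/\varepsilon)\rceil$. Any other interval $I$, of length $\ell$, has a concentric enlargement $[a,b]\subset[0,1]$ of length $3\ell$. We measure the means at the ends of both and set $\Delta=u(a)-u(b)$. The interval is accepted if $\ell\Delta\le G$, and is bisected otherwise.

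The enlargements of intervals of length $2^{-k}$ overlap at most threefold, so their drops $\Delta$ sum to at most $3J$. Hence at most $\min(2^k,\,3J2^{-k}/G)$ of them fail the test. Summing the two geometric series, and adding the $2k_0-1$ bisections at the ends, bounds the number $Q$ of final intervals:

$$Q\le2k_0+4\sqrt{3J/G}\le7\Lambda+7\sqrt{J/G}.\tag{11}$$

Fewer than $2Q$ intervals are examined, at a cost of at most four states each.

Take $G=\Lambda$, and measure the mean at $n$ distinct points $\tau$ of each accepted interval. Let $\nu_1$ and $\nu_2$ be any two consistent measures. For each $\tau$, the Blaschke factor

$$B_\tau(z)=\frac{\sin[\pi(z-\tau)/6\ell]}{\sin[\pi(z+\tau-2a)/6\ell]}\tag{12}$$

is analytic in the strip $a\le\operatorname{Re}z\le b$ and vanishes there only at $\tau$. Its modulus is one on both edges and tends to one at infinity. For $t\in I$ the numerator is at most $1/2$ in modulus and the denominator is at least $\sqrt3/2$, so $|B_\tau(t)|\le3^{-1/2}$.

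We apply Hadamard's three-lines theorem to the bounded analytic function $W/\prod_\tau B_\tau$. At $s=a$ and $s=b$ we have $g=0$. Equation (7), with $d=3\ell$ directed into the interval, gives $A_1+A_2\le4\Lambda/\ell$ there. The function $\ln P$ is convex and its slope rises by $2\Delta$ across $[a,b]$. It therefore lies below its chord by at most $(3\ell/4)(2\Delta)\le3\Lambda/2$. Dividing the three-lines bound by $P(t)$ yields

$$|g(t)|\le\frac{4\Lambda}{\ell}\,e^{3\Lambda/2}\,3^{-n/2},\qquad t\in I.\tag{13}$$

By Eq. (11), $Q\le14\varepsilon\Lambda e^{\Lambda}$. Since $\Lambda^2\le e^\Lambda$, the accepted intervals contribute at most $56\,\varepsilon\,e^{7\Lambda/2}3^{-n/2}$ to $\int|g|$. This is below $0.41\varepsilon$ for $n=\lceil7\Lambda+9\rceil$. On each of the two end intervals, $u_1$ and $u_2$ lie between the same measured values, so together these contribute at most $2^{-k_0}J\le\varepsilon/2$. Thus $f_+-f_-<\varepsilon$. The number of states is at most $(n+8)Q\le25\Lambda Q$, which proves Eq. (10).

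A smaller threshold gives a closed formula that extends the two-point average of Ref. 2. Take $G=1/4$. Use the $n$-point Gauss–Legendre rule on each accepted interval and the trapezoidal rule on the two end intervals. The weights $w_i$ are positive and sum to one, and

$$\Big|f-\sum_iw_i\,u(t_i)\Big|\le\frac\varepsilon4+Q\,(4n+3)\,9^{-n}.\tag{14}$$

To derive this, let $s$ be the center of an accepted interval, $r=3\ell/2$, and $Y=X-u(s)$. For complex $|w|\le r$, Eq. (6) gives

$$\big|\langle e^{-wY}\rangle_s-1\big|\le\langle e^{r|Y|}-1-r|Y|\rangle_s\le\langle e^{rY}+e^{-rY}-2\rangle_s\le e^{r\Delta}-1<\tfrac12 .$$

The third inequality holds because the drops on the two sides of $s$ add up to $\Delta$. So $\ln\langle e^{-wY}\rangle_s$ is analytic and bounded by one in this disk, and its $k$th Taylor coefficient is at most $r^{-k}$ in modulus.

On $I$ we have $|w|\le r/3$. There $u$ differs from a polynomial of degree $2n-1$ by at most

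$$r^{-1}\sum_{k>2n}k\,3^{1-k}=r^{-1}(3n+9/4)\,9^{-n}.$$

The Gauss error is at most $2\ell$ times this, and the end intervals add at most $\varepsilon/4$. This proves Eq. (14).

The rule reaches accuracy $\varepsilon$ with $O(\sqrt J\,\Lambda+\Lambda^2)$ states. Errors of at most $\delta$ in the means shift the sum by at most $\delta$. With noisy means, Eq. (14) remains valid if upper limits for $\Delta$ and $J$ are used in the bisection.

## IV. Error bounds on a uniform grid of coupling states

The QCT conditioning permits a simpler protocol. In a fixed box, $X$ is bounded whenever the excluded region keeps the solvent sites a positive distance from the solute sites. Couplings below zero and above one are then legitimate states. Without the conditioning, a Lennard-Jones core would rule out $t<0$.

Consider the grid $t_j=j/N$, with $-m\le j\le N+m$ and $m\ge3$. Let $\nu_1$ be the true distribution and $\nu_2$ any model of it. Suppose that throughout the grid

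$$\frac{u_k(t_j)-u_k(t_{j+1})}{N}\le\kappa\le\frac12\quad(k=1,2),\qquad|u_1(t_j)-u_2(t_j)|\le\delta\le\frac N2.\tag{15}$$

Thus $\kappa$ bounds the gap between the mean-field bounds for one cell, and $\delta$ includes both statistical error and misfit. We will prove

$$|f_1-f_2|\le\left(\frac52+\frac13\ln\frac1\kappa\right)\delta+N\left[9\sqrt\kappa\,e^{-\pi^2/8\kappa}+\frac4m\,e^{-\kappa(m-1)^2}\right].\tag{16}$$

Any model that fits the means is covered. If $\nu_2$ is the Gaussian fixed by the two end means, then $f_2$ is the estimate of Ref. 2, and $\delta$ is the largest departure of the grid means from a straight line.

For the rest of this section, replace $X$ by $X/N$ and $t$ by $Nt$. The states are then integers, each mean drops by at most $\kappa$ per cell, and $|g(j)|\le\delta/N$. It suffices to treat $t$ in the cell $(0,1)$.

We first bound the growth of each $Z$. With $q=-[u(0)+u(1)]/2+\kappa(t-\frac12)$,

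$$\ln Z(s)-\ln Z(t)-q(s-t)\le\frac\kappa2\left(|s-t|+\tfrac12\right)^2.\tag{17}$$

Indeed, on $[j,j+1]$ with $j\ge0$, the slope of $\ln Z$ exceeds $-[u(0)+u(1)]/2$ by at most $\kappa(j+\frac12)$. The integral of this excess from $t$ to $s=t+r\ge t$ is at most

$$\frac\kappa2\left(s^2+\tfrac14-t\right)=\frac\kappa2\left[r^2+r+(2t-1)r+(t-\tfrac12)^2\right].$$

This gives Eq. (17) for $s\ge t$. Reflection about $1/2$ gives it for $s\le t$.

Next, Eq. (7) with $d=1$ and $\Delta=2\kappa$ gives $A_k\le2$, while monotonicity gives $|g|\le\kappa+\delta/N\le1$. Define

$$F(z)=\frac{W(z)}{P(t)}\,e^{-(q_1+q_2)(z-t)-2\kappa(z-t)^2},\qquad\phi(r)=\frac\kappa2-\kappa\left(|r|-\tfrac12\right)^2.$$

Then $F(t)=g(t)$, and Eqs. (9) and (17) imply

$$|F(s+iy)|\le5\,e^{\phi(s-t)+2\kappa y^2},\qquad|F(j)|\le\frac\delta N\,e^{\phi(j-t)}.\tag{18}$$

Take the rectangle with sides $\operatorname{Re}z=\frac12\pm m$ and $\operatorname{Im}z=\pm y_0$, where $y_0=\pi/4\kappa$. The residue theorem gives

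$$g(t)=\sum_{j=1-m}^{m}F(j)\,\frac{\sin\pi(t-j)}{\pi(t-j)}+\frac{\sin\pi t}{2\pi i}\oint\frac{F(z)\,dz}{(z-t)\sin\pi z}.\tag{19}$$

We integrate the absolute value of each term over the cell. The sum contributes at most $\delta/N$ times

$$2\int_0^\infty\frac{|\sin\pi r|}{\pi r}\,e^{\phi(r)}dr\le2e^{1/4}\left[0.59+\frac2{\pi^2}\sum_{k\ge1}\frac{e^{-\kappa(k-1/2)^2}}k\right]\le\frac52+\frac13\ln\frac1\kappa .$$

Here the series is at most $1+\frac12\ln(1/\kappa)+\sqrt\pi/2$, by comparison with an integral split at $\kappa^{-1/2}$.

For the contour term, the prefactor integrates to $1/\pi^2$ in modulus. On the horizontal sides $|\sin\pi z|\ge0.499\,e^{\pi y_0}$ and $|z-t|\ge y_0$. Also $\int e^{\phi}dr\le e^{1/4}(1+\sqrt{\pi/\kappa})$. These sides contribute at most

$$\frac{40\,e^{1/4}}{0.499\,\pi^3}\left(\kappa+\sqrt{\pi\kappa}\right)e^{-\pi^2/8\kappa}\le9\sqrt\kappa\,e^{-\pi^2/8\kappa}.$$

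On the vertical sides $|\sin\pi z|=\cosh\pi y$, $|s-t|\ge m-\frac12$, and $2\kappa y^2\le\pi|y|/2$. They contribute at most

$$\frac{80\,e^{1/4}}{\pi^3(m-\frac12)}\,e^{-\kappa(m-1)^2}\le\frac4m\,e^{-\kappa(m-1)^2}.$$

Summing over the $N$ cells proves Eq. (16).

For exact data the exponent can be raised to its best possible value. For every $\gamma<\pi^2/2$ there are constants $C,\kappa_0>0$ such that

$$|f_1-f_2|\le Ne^{-\gamma/\kappa}\qquad\text{if }\delta=0,\ \kappa\le\kappa_0,\ m\ge C/\kappa.\tag{20}$$

The proof is by iteration. Call $\alpha\in(0,\pi)$ *attained* if, for some $C$ and all sufficiently small $\kappa$, we have $|g(t)|\le e^{-\alpha^2/2\kappa}$ at every $t$ lying at least $C/\kappa$ inside the grid. The estimates of Eq. (19), before integration over $t$, show that $\alpha=1$ is attained.

Suppose $\alpha$ is attained, and put $v=\min(\alpha,\pi-\alpha)/2$. Fix $t$ at least $(C+R)/\kappa$ inside the grid, with $R$ large. We write $\lesssim$ for an inequality that holds up to a factor $e^{\eta/\kappa}$, where $\eta$ can be made arbitrarily small by taking first $R$ large and then $\kappa$ small.

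We use the two-constants theorem in rectangles of height $O(1/\kappa)$ and length of order $R/\kappa$. If an analytic function is $\lesssim1$ on the vertical sides and $\lesssim e^{-c/\kappa}$ on the horizontal sides, it is $\lesssim e^{-c/\kappa}$ in the middle half. This holds because the harmonic measure of the vertical sides tends to zero there as $R\to\infty$, uniformly in $\kappa$.

Since $\delta=0$, the two measures share the same $q$. Set

$$E_k(z)=\frac{Z_k(z)}{Z_k(t)}\,e^{-q(z-t)-\kappa(z-t)^2/2},\qquad D=E_1-E_2.$$

For $z=s+iy$ with $|s-t|\le R/\kappa$, Eq. (17) gives $|E_k|\lesssim e^{\kappa y^2/2}$. On the real axis,

$$|D(s)|\le\max_kE_k(s)\,\Big|\int_t^sg\Big|\lesssim e^{-\alpha^2/2\kappa}.$$

The function $De^{i\alpha z}$ obeys this bound on both $y=0$ and $y=\alpha/\kappa$, and is $\lesssim1$ between them. The two-constants theorem and conjugation symmetry give

$$|D|\lesssim e^{-\alpha^2/2\kappa+\alpha|y|}\qquad\text{for }|y|\le\alpha/\kappa,\ |s-t|\le R/2\kappa .$$

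Cauchy's estimate on unit circles extends the bounds on $D$ and $E_2$ to their derivatives when $|y|\le v/\kappa$ and $|s-t|\le R/4\kappa$. In that region $V=DE_2'-D'E_2$ therefore satisfies

$$|V|\lesssim\exp\left(-\alpha^2/2\kappa+\alpha|y|+\kappa y^2/2\right).$$

But $V=E_1E_2'-E_1'E_2$ is $W$ times a nonvanishing factor. It vanishes at the integers, and $V(t)=g(t)$.

Apply the two-constants theorem to the analytic function $V/\sin\pi z$, with the vertical sides moved inward to the nearest half-integers. It is $\lesssim1$ on those sides. Since $\pi-\alpha\ge2v$, it is $\lesssim e^{-(\alpha^2+3v^2)/2\kappa}$ on $|y|=v/\kappa$. The same bound follows for $|g(t)|$, so every $\alpha'$ with $\alpha'^2<\alpha^2+3v^2$ is attained. As $v$ is continuous and positive on $(0,\pi)$, the supremum of the attained values is $\pi$. Integration over the $N$ cells proves Eq. (20).

To see that $\pi^2/2$ cannot be increased, consider

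$$\nu_\pm(dx)=[1\pm\cos(\pi x/\kappa)]\,e^{-x^2/2\kappa}\,dx,\qquad Z_\pm(t)\propto e^{\kappa t^2/2}\left[1\pm e^{-\pi^2/2\kappa}\cos\pi t\right].\tag{21}$$

Both measures have mean $-\kappa j$ at every integer $j$. For odd $N$, their free energies differ by $4\operatorname{artanh}(e^{-\pi^2/2\kappa})\ge4e^{-\pi^2/2\kappa}$.

## V. Minimum number of coupling states

We now return to the original units and show that no choice of states improves on the order of Eq. (10):

$$K^*(J,\varepsilon)>\max\left\{\frac{\sqrt{J\Lambda}}{18},\ \left(\frac{\ln(1/\varepsilon)}{17}\right)^2\right\}.\tag{22}$$

Since $\Lambda^2\le2\ln^2J+2\ln^2(1/\varepsilon)$ and $\ln^2J=O(\sqrt{J\Lambda})$, this completes Eq. (1). For each term, we run an arbitrary strategy with at most $K$ states on a chosen measure $\nu_0$. We then construct a second measure with the same means at the selected states and a different free energy.

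Given at most $K$ points of $[0,1]$, there is a trigonometric polynomial that vanishes at all of them and satisfies

$$T(s)=\sum_{|k|<2K}c_ke^{2\pi iks},\qquad0\le T\le2,\qquad c_0=1.\tag{23}$$

To construct it, consider the polynomials in $e^{2\pi is}$ of degree below $2K$. Those that vanish at the points form a subspace of dimension $d\ge K$. If $e_1,\dots,e_d$ is a basis of this subspace, orthonormal in $L^2[0,1]$, take $T=d^{-1}\sum|e_j|^2$. The corresponding sum over an orthonormal basis of the whole space equals $2K$, so $T\le2$. It follows that $|c_k|\le1$ and $\sum_{k\ne0}|c_k|^2=\int_0^1T^2-1\le1$.

For the first term of Eq. (22), let $\nu_0$ be Gaussian with variance $J$, so that $Z_0=e^{Jt^2/2}$. Choose $T$ to vanish at the selected states. With $\zeta_k=\varepsilon+2\pi ik$, define the real functions

$$S(t)=\sum_k\frac{\varepsilon c_k}{\zeta_k}\,e^{\zeta_kt},\qquad\rho(x)=\frac1{\sqrt{2\pi J}}\sum_k\frac{\varepsilon c_k}{\zeta_k}\,e^{-(x+\zeta_k)^2/2J}.\tag{24}$$

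The partition function of $\rho$ is $Z_0S$. Because $S'=\varepsilon e^{\varepsilon t}T$, the means at the selected states are unchanged. Because $S(1)=e^\varepsilon S(0)$, the free energy changes by $\varepsilon$.

It remains to check that $\rho$ is positive. The term $k=0$ dominates the others if $\varepsilon\Sigma<1$, where

$$\Sigma=\sum_{k\ne0}\frac{|c_k|\,e^{2\pi^2k^2/J}}{2\pi|k|}.$$

Use the Cauchy–Schwarz inequality and split the sum at $k=\sqrt J/2\pi$. Since $\sum_{k>b}k^{-2}\le2/b$ for every $b>0$,

$$\Sigma^2\le\frac1{2\pi^2}\sum_{k=1}^{2K}\frac{e^{4\pi^2k^2/J}}{k^2}\le\frac e{12}+\frac{2}{\pi\sqrt J}\,e^{16\pi^2K^2/J}.\tag{25}$$

If $K\le\sqrt{J\Lambda}/18$, the last exponent is below $\Lambda/2$. Then $\varepsilon^2\Sigma^2\le e/12+2/\pi<1$, which proves the first bound. This many states are needed even when the true distribution is exactly Gaussian.

The second term comes from a long high-energy tail. Put $L=\pi\sqrt K$ and $\theta=1/(e^L-1)$, and set $\eta=\theta/2$. Let $\nu_0$ consist of a unit atom at zero and the density $\eta^2e^{-\eta x}$ on $x>0$. Its gap is positive and below one. We make the gap equal to $J$ by convolving both measures of the construction with one Gaussian. This leaves their differences in $u$ and $f$ unchanged.

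The map $\sigma(t)=L^{-1}\ln(1+t/\theta)$ takes $[0,1]$ onto itself. Choose $T$ to vanish at the points $\sigma(t_i)$. With $\omega_k=2\pi k/L$ and $b=\eta^2e^{-2L}/8K$, define

$$H(t)=\frac b{t+\theta}\sum_k\frac{c_k\,(1+t/\theta)^{i\omega_k}}{1-i\omega_k},\qquad H'(t)=-\frac{b\,T(\sigma(t))}{(t+\theta)^2}.\tag{26}$$

This is the Laplace transform of the real function

$$h(x)=b\,e^{-\theta x}\sum_k\frac{c_k\,(\theta x)^{-i\omega_k}}{\Gamma(2-i\omega_k)},\qquad x>0.$$

We have $|\Gamma(2-i\omega)|^{-2}=\sinh(\pi\omega)/[\pi\omega(1+\omega^2)]\le e^{\pi|\omega|}$ and $\pi|\omega_k|\le4L$. There are fewer than $4K$ terms, so $|h(x)|\le\frac12\eta^2e^{-2\eta x}$ and $|H|\le\eta/4$.

The measure $\nu_1=\nu_0+\nu_0*h$ is positive, since its density on $x>0$ is at least $\frac12(1-\eta)\eta^2e^{-\eta x}$. Its partition function is $Z_0(1+H)$, so its means agree with those of $\nu_0$ at the selected states. Changing variables to $\sigma$ gives $H(0)-H(1)\ge bL/(1+\theta)$. Using $\eta\ge e^{-L}/2$,

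$$f_1-f_0=\ln\frac{1+H(0)}{1+H(1)}\ge\frac{bL}4\ge\frac{\pi\,e^{-4\pi\sqrt K}}{128\sqrt K}\ge e^{-17\sqrt K}.\tag{27}$$

This proves the second bound in Eq. (22).

Neither construction depends on unbounded energies. Richter's theorem [18] states that the integrals of finitely many integrable functions against a positive measure can be reproduced by a finitely supported positive measure. Applied to $e^{-t_ix}$ and $xe^{-t_ix}$, it turns each pair above into a pair of bounded distributions with the same data and free energies.

## VI. Results

We evaluate the formulas for the Na$^+$ gap reported in Ref. 2, about 700 kJ/mol. At 298 K this is $J\approx282$. The numbers below are substitutions into the inequalities.

Consider first the end states alone. Rogers and Beck monitored their estimate through the cancellation of the two end-state variances. In Eq. (24), take $T=1-\cos2\pi t$ and replace $\varepsilon$ by a nonzero number $a$ of either sign. The density is nonnegative whenever

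$$a^2\le\frac{4\pi^2}{e^{4\pi^2/J}-1}.\tag{28}$$

Since $T$ has double zeros at 0 and 1, the means and variances at both ends equal their Gaussian values. Yet the free energy is shifted by $-a$, and Eq. (28) allows $|a|=16.2$, or 40 kJ/mol. We do not suggest that water produces this distribution. The example shows that exact cancellation of the variances cannot by itself certify the estimate.

Next take a uniform grid with $N=50$ and $m=9$, or 69 states in all. Linear response would give $\kappa=J/N^2=0.113$. Suppose the data confirm $\kappa\le0.15$, which allows the steepest cell a third more than that value. Equation (16) then bounds the error of any fitted model satisfying Eq. (15) by

$$0.049+3.2\,\delta$$

in units of $k_BT$. The discretization part is about 0.12 kJ/mol.

With 69 equally spaced states, the midpoint of Eq. (4) has a guaranteed error of 5.1 kJ/mol, apart from noise. It needs about 2900 states to reach 0.12 kJ/mol. More generally, for data close to linear response, the discretization error $J/2N$ is replaced by one that decays exponentially in $N^2/J$.

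## VII. Conclusions and Discussion

The two mean-field bounds of QCT are the first members of a sequence of optimal bounds that converges far faster than the Riemann sums. Equation (1) fixes the required number of states up to constants. Equations (20) and (21) give the sharp exponent on uniform grids with enough states beyond the ends. Equations (14) and (16) turn measured means into rigorous error bars without a Gaussian hypothesis.

These results count equilibrated states, and do not claim a saving in the number of samples over acceptance-ratio methods [11]. Equations (10) and (20) assume exact means, so noisy data call for Eq. (14) or Eq. (16). Those bounds in turn require valid confidence limits on the means, and cannot detect a simulation that has failed to equilibrate. The constants in Eqs. (10) and (22) are far apart and have not been optimized. The inner-shell and packing terms must still be estimated separately.

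Apart from making the energies finite, the conditioning played no part in the derivations. The same bounds therefore apply to soft exclusion fields, to charging free energies, and to any other path along which the Hamiltonian is linear in the coupling and the means are finite.
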